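# A short proof of the distance bounds for nested Margulis tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Purcell and Schleimer proved effective upper and lower bounds on the distance between two tori of constant injectivity radius in a possibly singular hyperbolic solid torus. We give a short, self-contained proof. It uses one distance formula and a shortest vector of a plane lattice. It also halves the additive constant in the lower bound and removes the restriction on the injectivity radii.

## 1. Statement

Let $\hat{\mathbb H}^3$ be the metric completion of the universal cover of the complement of a geodesic in $\mathbb H^3$. It has cylindrical coordinates $(t,x,y)\in[0,\infty)\times\mathbb R^2$, with metric
$$
ds^2=dt^2+\cosh^2t\,dx^2+\sinh^2t\,dy^2. \tag{1}
$$
The group $\mathbb C$ acts isometrically by translating the coordinate $x+iy$. For $0<\alpha\le2\pi$, $\lambda>0$ and $\tau\in\mathbb R$, put
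$$
\Lambda=\mathbb Z(\lambda+i\tau)+\mathbb Z\,i\alpha,\qquad N=N_{\alpha,\lambda,\tau}=\hat{\mathbb H}^3/\Lambda .
$$
This is the hyperbolic solid torus whose core has complex length $\lambda+i\tau$ and cone angle $\alpha$. It is nonsingular when $\alpha=2\pi$.

The *injectivity radius* at a point of $N$ is the supremal radius of an open ball about it that is isometric to a ball in $\mathbb H^3$. It is $0$ at singular points. For $\epsilon\ge\lambda$, the points of injectivity radius $\epsilon/2$ are those at a certain distance $r(\epsilon)$ from the core (see §2). The distance between the $\delta$-tube and the $\epsilon$-tube is
$$
d=r(\epsilon)-r(\delta).
$$
In both theorems below, an $\operatorname{arccosh}$ term whose argument is less than $1$ is omitted from the maximum.

**Theorem A** (Futer–Purcell–Schleimer [3, Theorem 1.1]). *If $0<\lambda\le\delta<\epsilon\le0.3$, then*
$$
\max\left\{\frac{\epsilon-\delta}2,\ \operatorname{arccosh}\frac{\epsilon}{\sqrt{7.256\,\delta}}-0.0424\right\}\le d\le\operatorname{arccosh}\sqrt{\frac{\cosh\epsilon-1}{\cosh\delta-1}}.
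$$

We prove the following stronger statement.

**Theorem B.** *Let $K=4\pi/\sqrt3=7.2551\ldots$. If $0<\lambda\le\delta<\epsilon$ and $\delta\le5$, then*
$$
\max\left\{\frac{\epsilon-\delta}2,\ \operatorname{arccosh}\frac{\epsilon}{\sqrt{K\delta}}-\frac{\epsilon}{2K}\right\}\le d\le\operatorname{arccosh}\frac{\sinh(\epsilon/2)}{\sinh(\delta/2)}.
$$

Theorem B implies Theorem A. The upper bounds are equal, since $\cosh u-1=2\sinh^2(u/2)$. For the lower bounds, $K<7.256$, and $\epsilon/(2K)<0.0207$ when $\epsilon\le0.3$.

Sections 2 and 3 contain the whole proof. Section 4 is supplementary: it removes the hypothesis $\delta\le5$ and shows that $K$ is optimal.

### Previous work

Ineffective bounds appear in Minsky [7, Lemma 6.1] and in Brock–Bromberg [1, Theorem 6.9], and go back to Brooks and Matelski. The best previous effective bounds I know are Theorem A and its extension [3, Theorem 8.8]. The extension allows $\epsilon\le\epsilon_{\max}\le1.475$, with an additive constant of about $0.14\,\epsilon_{\max}$. The constant in Theorem B is less than $0.069\,\epsilon$.

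The only earlier proof of Theorem A that I know is the original one. It runs as follows.

- The upper bound is proved in three cases, after determining when an elliptic element realizes the injectivity radius [3, §5].
- The radius $r(\epsilon)$ is bounded below by disk packing for singular tubes. For nonsingular tubes, the bound uses the Cao–Gehring–Martin refinement [2] of a lemma of Zagier [3, §7].
- The lower bound on $d$ is proved separately for "shallow" and "deep" tubes. The deep case needs a quantitative comparison of Euclidean and hyperbolic distance. The two cases are then matched by numerically maximizing a function of two variables [3, §§6, 8].

### What is new

1. We work with the hyperbolic sine of the injectivity radius as a function of $t$. It grows at least as fast as $\cosh t$ and at most as fast as $\sinh t$, whichever group element realizes it. This replaces both the elliptic case analysis and the Euclidean comparison. The first inequality is [3, Proposition 5.6]. The second is an exact analogue, for hyperbolic distance, of the length estimate [3, Lemma 8.3].
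2. A shortest vector of $\Lambda$ bounds $r(\epsilon)$ for all cone angles at once, recovering [3, Proposition 7.1]. The lattice estimate is the classical one of Lagrange and Hermite. The idea of using an element with small translation and rotation is due to Meyerhoff and Zagier [6]. Our observation is that the plain Euclidean estimate already gives the constant $K$, so [2] is not needed.
3. A single chain of inequalities, (7) below, replaces the shallow/deep dichotomy and the numerical maximization.

No result from the references is used without proof.

## 2. Two standard formulas

The formulas in this section are well known; see [4, Lemma 2.1], [5, Lemma 4.2] and [3, §2]. We include proofs for completeness.

**Displacement.** Let $D_z(t)$ be the distance by which $z=x+iy$ moves the points of $\hat{\mathbb H}^3$ at radius $t$. Put $\bar y=\min\{|y|,\pi\}$. Then
$$
\sinh^2\frac{D_z(t)}2=\sinh^2\frac x2\,\cosh^2t+\sin^2\frac{\bar y}2\,\sinh^2t. \tag{2}
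$$

To prove this, assume by symmetry that $y\ge0$. The distance from $(t,0,0)$ to $(t,x,y)$ in $\hat{\mathbb H}^3$ equals the distance from $(t,0,0)$ to $(t,x,\bar y)$ in $\mathbb H^3$. Indeed, multiplying the angular coordinate by $\bar y/y$ (by $1$ if $y=0$) gives a map $\hat{\mathbb H}^3\to\mathbb H^3$ that does not increase lengths. Conversely, the geodesic segment between the two images lifts to a path of equal length between the original points. (When $\bar y=\pi$, the segment meets the axis, and we lift its two halves separately.)

In the hyperboloid model, the point with cylindrical coordinates $(t,x,y)$ is
$$
(\cosh t\cosh x,\ \cosh t\sinh x,\ \sinh t\cos y,\ \sinh t\sin y).
$$
Taking the Lorentz product gives $\cosh D_z(t)=\cosh x\cosh^2t-\cos\bar y\,\sinh^2t$. Subtracting $1=\cosh^2t-\sinh^2t$ and halving gives (2).

**Injectivity radius.** Let $\Lambda'=\Lambda\setminus\{0\}$ if $\alpha<2\pi$, and let $\Lambda'=\Lambda\setminus2\pi i\mathbb Z$ if $\alpha=2\pi$. Then twice the injectivity radius at distance $t$ from the core is
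$$
m(t)=\min_{z\in\Lambda'}D_z(t). \tag{3}
$$
The minimum exists because $D_z(t)\ge|x|$, and $\Lambda$ yields only finitely many pairs $(x,\bar y)$ with $|x|$ below a given bound.

For $\alpha=2\pi$, (3) is the usual formula for a quotient of $\mathbb H^3$: minimizing $D_z(t)$ over a coset of $2\pi i\mathbb Z$ gives the displacement of the corresponding deck transformation. For $\alpha<2\pi$, the open ball of radius $s$ is a hyperbolic ball exactly when it misses the core ($s\le t$) and its lifts are pairwise disjoint ($2s\le m(t)$). The second condition implies the first, since $D_{i\alpha}(t)\le2t$. This proves (3).

**Consequences.** Fix $z\in\Lambda'$. The function $D_z$ is strictly increasing by (2), and $2$-Lipschitz by the triangle inequality. The right side of (2) is nondecreasing after division by $\cosh^2t$, and nonincreasing after division by $\sinh^2t$. All four properties pass to the minimum (3). Thus $m$ is strictly increasing and $2$-Lipschitz, and
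$$
\frac{\sinh(m(t)/2)}{\cosh t}\ \text{ is nondecreasing},\qquad
\frac{\sinh(m(t)/2)}{\sinh t}\ \text{ is nonincreasing for }t>0. \tag{4}
$$
In particular $m$ is unbounded. Since $m(0)\le\lambda$, each $\epsilon\ge\lambda$ has a unique radius $r(\epsilon)$ with $m(r(\epsilon))=\epsilon$.

## 3. Proof of Theorem B

Write $r=r(\delta)$ and $R=r(\epsilon)=r+d$, and put
$$
k=\frac{\sinh(\epsilon/2)}{\sinh(\delta/2)}.
$$
By convexity of $\sinh$ on $[0,\infty)$, we have $k\ge\epsilon/\delta$.

**Step 1: the upper bound and the first lower bound.** Since $m$ is $2$-Lipschitz, $\epsilon-\delta\le2d$. By (4),
$$
\cosh R\le k\cosh r,\qquad k\sinh r\le\sinh R, \tag{5}
$$
where the second inequality is trivial if $r=0$. Hence
$$
\cosh r\cosh d\le\cosh(r+d)\le k\cosh r,
$$
so $d\le\operatorname{arccosh}k$.

**Step 2: the outer radius is large.** Let $z$ be a shortest nonzero vector of $\Lambda\subset\mathbb C$. The lattice has covolume $\alpha\lambda$. So its points lie on lines parallel to $\mathbb Rz$ that are $\alpha\lambda/|z|$ apart, and are spaced $|z|$ apart on each line. On a line adjacent to $\mathbb Rz$, the lattice point $w$ nearest the origin therefore satisfies
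$$
|z|^2\le|w|^2\le\frac{|z|^2}4+\frac{(\alpha\lambda)^2}{|z|^2}.
$$
Thus $|z|^2\le2\alpha\lambda/\sqrt3\le K\delta$. Since $K\delta\le5K<(2\pi)^2$, we have $z\in\Lambda'$.

By (1), the path $s\mapsto(R,\,s\operatorname{Re}z,\,s\operatorname{Im}z)$, $0\le s\le1$, has length at most $|z|\cosh R$. Therefore
$$
\epsilon=m(R)\le D_z(R)\le\sqrt{K\delta}\,\cosh R. \tag{6}
$$

**Step 3: the second lower bound.** Suppose $\epsilon\ge\sqrt{K\delta}$, and put
$$
\rho=\operatorname{arccosh}\frac{\epsilon}{\sqrt{K\delta}},\qquad c=\rho-d.
$$
We must show that $c\le\epsilon/(2K)$, so we may assume $c>0$. By (6) we have $\rho\le R$, that is, $c\le r$. The function
$$
t\longmapsto\frac{\sinh(t+d)}{\sinh t}=\cosh d+\sinh d\,\coth t
$$
is decreasing for $t>0$. So (5) gives
$$
\frac\epsilon\delta\le k\le\frac{\sinh(r+d)}{\sinh r}\le\frac{\sinh(c+d)}{\sinh c}\le\frac{\sinh\rho}{c}. \tag{7}
$$
Finally, $2\sinh\rho\le1+\sinh^2\rho=\epsilon^2/(K\delta)$, and so
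$$
\rho-d=c\le\frac\delta\epsilon\,\sinh\rho\le\frac{\epsilon}{2K}. \tag{8}
$$
This proves Theorem B, and hence Theorem A. $\qquad\blacksquare$

## 4. Complements

**The hypothesis $\delta\le5$ can be dropped.** Step 1 does not use it. If $\delta>5$ and $\rho$ is defined, then $\rho\le\cosh\rho=\epsilon/\sqrt{K\delta}\le\epsilon/2$. Hence
$$
\rho-\frac\delta\epsilon\sinh\rho\le\rho\,\frac{\epsilon-\delta}{\epsilon}\le\frac{\epsilon-\delta}2\le d,
$$
which again gives (8). So Theorem B holds for all $0<\lambda\le\delta<\epsilon$.

**The additive loss vanishes as $\delta\to0$.** Using $\sinh\rho\le\cosh\rho$ in (8) gives $d\ge\rho-\sqrt{\delta/K}$.

**The upper bound is attained.** As observed in [3], one takes $(\alpha,\lambda,\tau)=(2\pi,\delta,0)$. Then (2) and (3) give $\sinh(m(t)/2)=\sinh(\delta/2)\cosh t$. So $r=0$ and $\cosh d=k$.

**The constant $K$ is optimal.** Fix $\epsilon>0$ and let $\omega=e^{i\pi/3}$. For a large integer $n$, take
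$$
\alpha=2\pi,\qquad\lambda+i\tau=\frac{2\pi i}{n+\omega},\qquad\delta=\lambda=\frac{\sqrt3\,\pi}{n^2+n+1}.
$$
Then $r=0$, so $d=R$. The lattice $\Lambda=(\lambda+i\tau)(\mathbb Z+\mathbb Z\omega)$ is hexagonal, and its shortest nonzero vectors have length $h=\sqrt{K\delta}\le\pi$.

Every nonzero $x+iy\in\Lambda$ satisfies
$$
\sinh^2(x/2)+\sin^2(\bar y/2)\ge\sin^2(h/2).
$$
This is clear if $|y|\ge h$. Otherwise it follows from $x^2+y^2\ge h^2$, together with $|\sinh(x/2)|\ge(|x|/h)\sin(h/2)$ and $\sin(\bar y/2)\ge(|y|/h)\sin(h/2)$.

By (2) and (3), $\sinh(\epsilon/2)\ge\sin(h/2)\sinh d$. As $n\to\infty$ we have $h\to0$ and $\rho=\log(2\epsilon/h)+o(1)$, so
$$
d\le\rho+\log\frac{\sinh(\epsilon/2)}{\epsilon/2}+o(1).
$$
If Theorem B held with a positive constant $K'<K$ in place of $K$, it would give
$$
d\ge\rho+\frac12\log\frac K{K'}-\frac{\epsilon}{2K'}+o(1).
$$
For small $\epsilon$ and large $n$, these two inequalities contradict each other.
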